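\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\gen}{gen}

\begin{document}

\title{Short proofs of the multiplicity of sign-changing and positive solutions with prescribed mass for NLS on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the problem
\[
-\Delta u+\la u=|u|^{p-2}u,\qquad u\in H_0^1(\Omega),\qquad \int_\Omega|u|^2dx=\mu,
\]
where $\Omega\subset\R^N$ is a bounded domain, $2<p<2^*$, and $\la$ is unknown. We give a short proof of the theorem of Song and Zou on the multiplicity of sign-changing solutions and their behavior as $\mu\to0^+$ and $\mu\to+\infty$. The solutions are the fixed points of one gradient step followed by the projection onto an $L^2$-ball. This map is odd and compact, lowers the energy, and preserves a neighborhood of the functions of one sign. The proof needs no flow, no Morse index, no blow-up analysis and no regularity of $\partial\Omega$. By an independent shooting argument we also recover their two theorems on the ball for $L^2$-supercritical $p$ and small $\mu$: there are exactly two positive solutions, and there is a sign-changing solution with large energy and large $\la$.

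\medskip
\noindent\textbf{Key Words:} Sign-changing solutions; positive solutions; prescribed mass; projected gradient; genus.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

On the whole of $\R^N$ it is easy to prescribe the mass of a solution of $-\Delta u+\la u=|u|^{p-2}u$, where $2<p<2^*:=2N/(N-2)^+$. The dilation $u\mapsto t^{2/(p-2)}u(t\,\cdot)$ multiplies $\la$ by $t^2$ and the mass by $t^{4/(p-2)-N}$. Hence a single solution produces every mass, unless $p$ is the $L^2$-critical exponent $p_c:=2+4/N$.

A \textbf{bounded domain} $\Omega\subset\R^N$ has no such symmetry, and one has to work directly with the problem
\begin{align}\label{eqmain}
-\Delta u+\la u=|u|^{p-2}u\quad\text{in }\Omega,\qquad u\in H_0^1(\Omega),\qquad\int_\Omega|u|^2dx=\mu .
\end{align}
Here $\mu>0$ is given and $\la\in\R$ is part of the unknown. The associated energy is
\[
E(u)=\frac12\int_\Omega|\nabla u|^2dx-\frac1p\int_\Omega|u|^pdx .
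\]
Positive solutions on the unit ball $B_1$ were studied in \cite{NTV}, and solutions of bounded Morse index on general domains in \cite{PV}. One sign-changing solution was obtained in \cite{CDGS} from nodal action ground states. Song and Zou \cite{SZ} then answered the following questions.
\begin{itemize}
\item[\textbf{(Q1)}] Does \eqref{eqmain} have many sign-changing solutions, and how do their energies and multipliers behave for small and for large $\mu$?
\item[\textbf{(Q2)}] How many positive solutions are there when $\Omega=B_1$, $p>p_c$ and $\mu$ is small?
\item[\textbf{(Q3)}] In the same setting, is there a sign-changing solution whose energy and multiplier diverge as $\mu\to0^+$?
\end{itemize}

Our main purpose is to give a simple proof of their answer to (Q1), which is \cite[Theorem 1.1]{SZ}. We prove it in the following slightly sharper form.

\begin{theorem}\label{thmsmall}
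Let $\Omega\subset\R^N$, $N\ge1$, be bounded, open and connected.
\begin{itemize}
\item[(i)] Let $2<p<p_c$. For every $\mu>0$, problem \eqref{eqmain} has distinct sign-changing solutions $u_{\mu,j}$, $j\ge1$, with multipliers $\la_{\mu,j}$, such that $E(u_{\mu,j})\to+\infty$ as $j\to\infty$. For each fixed $j$,
\[
E(u_{\mu,j})\to-\infty\quad\text{and}\quad\la_{\mu,j}\to+\infty\qquad\text{as }\mu\to+\infty .
\]
\item[(ii)] Let $p=p_c$ and $\bar\mu:=\big(p/(2C_{p,N}^p)\big)^{2/(p-2)}$, where $C_{p,N}$ is the Gagliardo--Nirenberg constant. For every $\mu\in(0,\bar\mu)$, problem \eqref{eqmain} has distinct sign-changing solutions $u_{\mu,j}$, $j\ge1$, with multipliers $\la_{\mu,j}$, such that $E(u_{\mu,j})\to+\infty$ as $j\to\infty$.
\item[(iii)] Let $p_c<p<2^*$. For every integer $n\ge1$ there is $\mu^*_{p,n}>0$ such that, for $\mu\in(0,\mu^*_{p,n})$, problem \eqref{eqmain} has $n$ distinct sign-changing solutions $u_{\mu,j}$, $1\le j\le n$, with multipliers $\la_{\mu,j}$.
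\end{itemize}
In all three cases, for each fixed $j$ and as $\mu\to0^+$,
\begin{align}\label{eqasym}
E(u_{\mu,j})=\tfrac12\la_{j+1}(\Omega)\,\mu+O(\mu^{p/2}),\qquad \la_{\mu,j}=-\la_{j+1}(\Omega)+O(\mu^{(p-2)/2}),
\end{align}
where $\la_k(\Omega)$ are the Dirichlet eigenvalues of $-\Delta$, counted with multiplicity. In particular, $E(u_{\mu,j})\to0$ and $-\la_{\mu,1}\to\la_2(\Omega)$.
\end{theorem}

The proof in \cite{SZ} is for $C^1$ domains and has four main ingredients. They are a pseudogradient field on the $L^2$-sphere, a flow invariance theorem on manifolds from \cite{JS}, a construction of localized Palais--Smale sequences with Morse type information, and the blow-up analysis of \cite{PV}. We use none of them. Instead, we replace the sphere by the convex set $\{\int_\Omega|u|^2dx\le\mu\}$, and the flow by a single projected gradient step $T$. This has three consequences.
\begin{itemize}
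\item Convexity shows in two lines that $T$ lowers the energy. So $T$ itself serves as the deformation in the genus argument.
\item The constraint is an inequality, so its multiplier has a sign. This gives the invariance of a neighborhood of the positive cone, with no tangency condition to check.
\item The minimax levels are trapped between explicit bounds. All the limits in Theorem \ref{thmsmall} follow from these bounds and from testing the equation with the solution.
\end{itemize}
We do not recover the Morse index bounds that appear as intermediate results in \cite{SZ}.

Each ingredient has a history. The map $T$ is the gradient projection step of Goldstein \cite{Gol}, and also a step of the algorithm for differences of convex functions in \cite{PL}. The relaxation of the $L^2$-sphere to a ball is due to Bieganowski and Mederski \cite{BM}. Lusternik--Schnirelmann theory for a map with a Lyapunov function is developed by Rudyak and Schlenk \cite{RS}. Invariant neighborhoods of cones are a standard tool, see \cite{BLW}. The use of the measure of the negative set in Lemma \ref{lemcone} comes from Tavares and Terracini \cite{TT} and from \cite[Section 5]{SZ}. Our contribution is to combine these ideas in a single map.

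Other recent works cover parts of (Q1). Galant and Weth \cite{GW} find any finite number of sign-changing solutions of small mass on smooth domains, using Nehari--Pankov ground states. Wang and Chang \cite{WC1} obtain multiplicity and small mass asymptotics for a Kirchhoff equation. In \cite{WC2} they find infinitely many sign-changing solutions of \eqref{eqmain} for every mass when $p\ge p_c$, by Galerkin approximation, penalization and Morse index estimates. This goes beyond (ii) and (iii) as regards existence, but it concerns high energies at fixed mass rather than limits in $\mu$. In \cite{WC2} the solutions change sign because $\la\le-\la_1(\Omega)$. That criterion cannot give the last assertion of (i), where $\la\to+\infty$.

\medskip
We also give short proofs of the answers to (Q2) and (Q3), which are \cite[Theorems 1.2 and 1.4]{SZ}. They are independent of Theorem \ref{thmsmall}.

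\begin{theorem}\label{thmunique}
Let $p_c<p<2^*$. There is $\mu^*_{p,0}>0$ such that, for all $\mu\in(0,\mu^*_{p,0})$ and $\tau\in[1/2,1]$, the problem
\begin{align}\label{eqtau}
-\Delta u+\la u=\tau|u|^{p-2}u\quad\text{in }B_1,\qquad u\in H_0^1(B_1),\qquad\int_{B_1}|u|^2dx=\mu
\end{align}
has exactly two positive solutions $u_{\mu,\tau}$ and $\tilde u_{\mu,\tau}$, with multipliers $\la_{\mu,\tau}$ and $\tilde\la_{\mu,\tau}$. Put $E_\tau(u)=\frac12\int_{B_1}|\nabla u|^2dx-\frac\tau p\int_{B_1}|u|^pdx$. As $\mu\to0^+$, uniformly in $\tau$,
\[
E_\tau(u_{\mu,\tau})\to0,\qquad\la_{\mu,\tau}\to-\la_1(B_1),\qquad E_\tau(\tilde u_{\mu,\tau})\to+\infty,\qquad\tilde\la_{\mu,\tau}\to+\infty .
\]
\end{theorem}

\begin{theorem}\label{thmlarge}
Let $p_c<p<2^*$, $\Omega=B_1$ and $m\ge2$. There is $\mu^{**}_{p,m}>0$ such that, for $\mu\in(0,\mu^{**}_{p,m})$, problem \eqref{eqmain} has a radial solution whose profile changes sign exactly $m-1$ times. Its energy and its multiplier tend to $+\infty$ as $\mu\to0^+$.
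\end{theorem}

In \cite{SZ} the sign-changing solution of large energy comes from a saddle point construction, the monotonicity trick, blow-up analysis and Theorem \ref{thmunique}. Here both theorems are read off a shooting curve. Soave \cite{Soave} used the same curve, and the rescaling in Step 2 of Section \ref{secunique}, for $\la\le0$. We need the other end of the curve, where $\la\to+\infty$. There we adapt the argument of McLeod, Troy and Weissler \cite{MTW}, using a weighted energy that goes back to Peletier and Serrin \cite{PS}.

\medskip
Section \ref{secpre} collects the classical facts that we use. Section \ref{secmap} introduces the map $T$, and Section \ref{secgenus} proves Theorem \ref{thmsmall}. Section \ref{secradial} proves Theorems \ref{thmunique} and \ref{thmlarge}.

\bigskip
\noindent\textbf{Notations}
\begin{itemize}
\item $|u|_q$ is the norm of $L^q=L^q(\Omega)$. On $H_0^1=H_0^1(\Omega)$ we use $\langle u,v\rangle=\int_\Omega\nabla u\cdot\nabla v\,dx$ and $\|u\|^2=\langle u,u\rangle$.
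\item $0<\la_1<\la_2\le\cdots$ are the Dirichlet eigenvalues $\la_k(\Omega)$. The eigenfunctions $\phi_1>0,\phi_2,\dots$ are orthonormal in $L^2$, and $\perp$ means orthogonality in $L^2$.
\item $\mathcal S_p$ is the best constant in $|u|_p\le\mathcal S_p\|u\|$, and $\ga_p=N(\frac12-\frac1p)$.
\item $u^\pm=\max\{\pm u,0\}$, and $|A|$ is the Lebesgue measure of $A$.
\end{itemize}

\section{Preliminary}\label{secpre}

Put $\ep:=\mu^{(p-2)/2}$. Then $u=\sqrt\mu\,v$ solves \eqref{eqmain} if and only if
\begin{align}\label{eqv}
-\Delta v+\la v=\ep|v|^{p-2}v,\qquad v\in H_0^1,\qquad|v|_2=1 .
\end{align}
The Gagliardo--Nirenberg inequality $|v|_p\le C_{p,N}\|v\|^{\ga_p}|v|_2^{1-\ga_p}$ and H\"older's inequality give
\begin{align}\label{eqgn}
\tfrac2p|v|_p^p\le K\|v\|^{p\ga_p}\quad\text{if }|v|_2\le1,\qquad\qquad|v|_p^p\ge\beta\quad\text{if }|v|_2=1,
\end{align}
where $K:=\frac2pC_{p,N}^p$ and $\beta:=|\Omega|^{1-p/2}$. Note that $p\ga_p-2$ has the sign of $p-p_c$. Also, for $p=p_c$ the condition $\mu<\bar\mu$ means $K\ep<1$.

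Let $A\subset H_0^1\setminus\{0\}$ be closed and symmetric. Its genus $\gen A$ is the least $n$ for which there is an odd continuous map $A\to\R^n\setminus\{0\}$, and $\gen\emptyset=0$. Thus a set of genus at least $n$ contains at least $n$ antipodal pairs. We use the following properties \cite[Chapter 7]{Rab}.
\begin{itemize}
\item[(G1)] If there is an odd continuous map $A\to B$, then $\gen A\le\gen B$.
\item[(G2)] $\gen(A\cup B)\le\gen A+\gen B$.
\item[(G3)] A compact $A$ has finite genus, and an open symmetric neighborhood $U$ with $0\notin\overline U$ and $\gen\overline U=\gen A$.
\item[(G4)] A sphere centered at $0$ in an $n$-dimensional subspace has genus $n$.
\end{itemize}

We also use the strong maximum principle \cite[Theorems 8.1 and 8.19]{GT}: if $w\in H_0^1$ solves $-\Delta w+\omega w=f$ with $\omega\ge0$, $f\ge0$ and $f\not\equiv0$, then $w>0$ a.e.\ in $\Omega$.

\section{A descending map and its invariant sets}\label{secmap}

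Fix $\ep>0$ and an integer $k\ge2$. On the closed convex set $X:=\{v\in H_0^1:|v|_2\le1\}$ define
\[
F(v):=q(v)-\frac{2\ep}p|v|_p^p,\qquad q(v):=\|v\|^2+\la_k(1-|v|_2^2).
\]
When $|v|_2=1$ we have $E(\sqrt\mu\,v)=\frac\mu2F(v)$. We can also write
\[
F(v)=\la_k+\|v\|^2-2\int_\Omega G(v)\,dx,\qquad G(t):=\frac{\la_k}2t^2+\frac\ep p|t|^p,
\]
and $G$ is convex. Let $g:=G'$. For $v\in L^p$ we define
\[
Tv:=\text{the point of $X$ nearest to $(-\Delta)^{-1}g(v)$ in the norm of $H_0^1$}.
\]
Equivalently, $w=Tv$ minimizes $\|w\|^2-2\int_\Omega g(v)w\,dx$ over $X$. It is characterized by $w\in X$ and
\begin{align}\label{eqvi}
\langle w,z-w\rangle\ge\int_\Omega g(v)(z-w)\,dx\qquad\text{for all }z\in X .
\end{align}

\begin{lemma}\label{lemT}
The map $T:L^p\to H_0^1$ is odd and continuous, and it has the following properties.
\begin{itemize}
\item[(i)] $w=Tv$ solves $-\Delta w+\omega w=g(v)$ for some $\omega\ge0$, and $\omega=0$ if $|w|_2<1$.
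\item[(ii)] $F(Tv)\le F(v)-\|Tv-v\|^2$ for all $v\in X$.
\item[(iii)] If $Tv=v$ and $F(v)<\la_k$, then $v$ solves \eqref{eqv} for some $\la\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $v\mapsto(-\Delta)^{-1}g(v)$ is odd and continuous from $L^p$ to $H_0^1$. The projection onto $X$ is odd and $1$-Lipschitz. This proves the first assertion.

(i) The equation is the Lagrange multiplier rule. Taking $z=0$ in \eqref{eqvi} gives $\omega|w|_2^2\ge0$.

(ii) Let $w=Tv$. By \eqref{eqvi} with $z=v$ and the convexity of $G$,
\[
\|v\|^2-\|w\|^2-\|v-w\|^2=2\langle w,v-w\rangle\ge2\int_\Omega g(v)(v-w)\,dx\ge2\int_\Omega\big(G(v)-G(w)\big)dx .
\]

(iii) By (i), $v$ satisfies the equation in \eqref{eqv} with $\la=\omega-\la_k$. If $|v|_2<1$, then $\omega=0$, and testing with $v$ gives $F(v)=\la_k+(1-\frac2p)\ep|v|_p^p\ge\la_k$. Hence $|v|_2=1$.
\end{proof}

For $\rho\ge\sqrt{\la_k}$ we consider the closed, bounded, symmetric set
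\[
Y:=\{v\in X:\ \|v\|\le\rho,\ F(v)\le\ell_k\},\qquad\text{where }\ \ell_i:=\la_i-\tfrac2p\beta\ep .
\]
It does not contain $0$, because $F(0)=\la_k>\ell_k$.

\begin{lemma}\label{lemY}
We have $T(Y)\subset Y$ in each of the following cases:
\begin{itemize}
\item[(a)] $\rho$ is large, and either $p<p_c$, or $p=p_c$ and $K\ep<1$;
\item[(b)] $\rho^2=2\la_k$ and $2\ep\,\mathcal S_p^p\rho^{p-2}\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v\in Y$ and $w=Tv$. By Lemma \ref{lemT}(ii), $F(w)\le\ell_k$, so we only need $\|w\|\le\rho$. In case (a), the bound $F(w)\ge\|w\|^2-K\ep\|w\|^{p\ga_p}$ shows that $\{F\le\ell_k\}$ is bounded in $X$. In case (b), \eqref{eqvi} with $z=0$ gives
\[
\|w\|^2\le\int_\Omega g(v)w\,dx\le\la_k+\ep\,\mathcal S_p^p\rho^{p-1}\|w\|\le\tfrac12\rho^2+\tfrac12\rho\|w\| ,
\]
and therefore $\|w\|\le\rho$.
\end{proof}

The next lemma is what makes our solutions change sign.

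\begin{lemma}\label{lemcone}
There is $\delta>0$ such that every $v\in Y$ with $|v^-|_p\le\delta$ satisfies
\[
\int_\Omega v\phi_1\,dx>0\qquad\text{and}\qquad|(Tv)^-|_p\le|v^-|_p .
\]
\end{lemma}

\begin{proof}
It suffices to show that any sequence $v_n\in Y$ with $|v_n^-|_p\to0$ has a term for which both inequalities hold. Up to a subsequence, $v_n\to v\ge0$ weakly in $H_0^1$ and strongly in $L^p$. Since $F(v)\le\liminf F(v_n)<F(0)$, we have $v\ne0$. Hence $\int_\Omega v_n\phi_1\,dx>0$ for large $n$.

By Lemma \ref{lemT}(i) and the strong maximum principle, $Tv>0$ a.e. Since $w_n:=Tv_n\to Tv$ in measure, $|\{w_n<0\}|\to0$. We test the equation of $w_n$ with $-w_n^-$ and drop the term containing $\omega\ge0$. H\"older's inequality then gives
\[
\mathcal S_p^{-2}|w_n^-|_p^2\le\|w_n^-\|^2\le\int_\Omega g(v_n^-)w_n^-\,dx\le\Big(\la_k|\{w_n<0\}|^{1-\frac2p}+\ep|v_n^-|_p^{p-2}\Big)|v_n^-|_p\,|w_n^-|_p .
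\]
The bracket tends to $0$, so $|w_n^-|_p\le|v_n^-|_p$ for large $n$.
\end{proof}

\section{Sign-changing fixed points via the genus}\label{secgenus}

\subsection{Minimax levels}

\begin{proposition}\label{propgenus}
Assume that $T(Y)\subset Y$. Then $Y$ contains $k-1$ distinct pairs $\pm v_2,\dots,\pm v_k$ of sign-changing solutions of \eqref{eqv}, and
\begin{align}\label{eqlevels}
b_i:=\inf\{F(v):v\in Y,\ v\perp\phi_1,\dots,\phi_{i-1}\}\ \le\ F(v_i)\ \le\ \ell_i\qquad(2\le i\le k).
\end{align}
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma \ref{lemcone} and set
\[
D:=\{v\in Y:\min(|v^+|_p,|v^-|_p)\le\delta\},\qquad A_c:=D\cup\{v\in Y:F(v)\le c\}.
\]
These sets are closed and symmetric. By Lemma \ref{lemcone} and the oddness of $T$, we have $T(D)\subset D$, and no point of $D$ is orthogonal to $\phi_1$. Define
\[
c_i:=\inf\{c\in\R:\gen A_c\ge i\}\qquad(2\le i\le k),
\]
so that $c_2\le\dots\le c_k$.

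\emph{Bounds for $c_i$.} By \eqref{eqgn}, the $L^2$-unit sphere of $\operatorname{span}\{\phi_1,\dots,\phi_i\}$ lies in $A_{\ell_i}$. So $c_i\le\ell_i$ by (G4). If $\gen A_c\ge i$, the odd map $v\mapsto(\int_\Omega v\phi_j\,dx)_{1\le j<i}$ has a zero in $A_c$. This zero is not in $D$, so $c\ge b_i$. Thus $-\infty<b_i\le c_i\le\ell_i$.

\emph{Compactness.} Let $z_n\in Y$ satisfy $\|Tz_n-z_n\|\to0$. Along a subsequence $z_n\to z$ in $L^p$, hence $Tz_n\to Tz$ in $H_0^1$. It follows that $z_n\to z=Tz$ in $H_0^1$. In particular, the set
\[
\K_c:=\{v\in Y:Tv=v,\ F(v)=c,\ \min(|v^+|_p,|v^-|_p)\ge\delta\}
\]
is compact. By Lemma \ref{lemT}(iii), it consists of sign-changing solutions of \eqref{eqv}.

\emph{Multiplicity.} Suppose that $c=c_i=\dots=c_{i+r}$ with $r\ge0$. Let $U$ be the neighborhood of $\K_c$ given by (G3), with $U=\emptyset$ if $\K_c=\emptyset$. We claim that, for some $\eta>0$,
\begin{align}\label{eqdeform}
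T(A_{c+\eta}\setminus U)\subset A_{c-\eta}.
\end{align}
Otherwise there are $z_n\in A_{c+1/n}\setminus U$ with $Tz_n\notin A_{c-1/n}$. Since $T(D)\subset D$, we have $z_n\notin D$. Therefore
\[
c-\tfrac1n<F(Tz_n)\le F(z_n)-\|Tz_n-z_n\|^2\le c+\tfrac1n-\|Tz_n-z_n\|^2 .
\]
By the previous step a subsequence of $z_n$ converges to a point of $\K_c\setminus U$, which is absurd. Now \eqref{eqdeform}, (G1) and (G2) give
\[
i+r\le\gen A_{c+\eta}\le\gen A_{c-\eta}+\gen\overline U\le i-1+\gen\K_c .
\]
So $\K_c$ contains at least $r+1$ pairs, and we can choose distinct pairs $\pm v_i\in\K_{c_i}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmsmall}}

We first draw some estimates from Proposition \ref{propgenus}. Let $\Lambda_i$ be the multiplier of $v_i$. Testing \eqref{eqv} with $v_i$ gives
\begin{align}\label{eqmult}
\Lambda_i=\big(1-\tfrac2p\big)\ep|v_i|_p^p-F(v_i).
\end{align}
Together with \eqref{eqgn} and $F(v_i)\le\ell_i$, this yields
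\begin{align}\label{eqlargemass}
E(\sqrt\mu\,v_i)\le\tfrac12\la_i\mu-\tfrac\beta p\mu^{p/2},\qquad\Lambda_i\ge\beta\mu^{(p-2)/2}-\la_i .
\end{align}
Next, if $v\in X$, $v\perp\phi_1,\dots,\phi_{i-1}$ and $i\le k$, then
\begin{align}\label{eqq}
q(v)\ge\la_i|v|_2^2+\la_k(1-|v|_2^2)\ge\la_i .
\end{align}
Suppose that $\|v\|\le L$ for all $v\in Y$ with $F(v)\le\la_i$. Then \eqref{eqq} and \eqref{eqgn} give $b_i\ge\la_i-K\ep L^{p\ga_p}$. Hence, by \eqref{eqlevels} and \eqref{eqmult},
\begin{align}\label{eqsmallmass}
|F(v_i)-\la_i|+|\Lambda_i+\la_i|\le C\ep,\qquad C=C(L,p,N).
\end{align}
This is \eqref{eqasym} for $\sqrt\mu\,v_i$ with $i=j+1$, provided that $L$ does not depend on $\mu$.

\medskip
\emph{(1) Subcritical and critical cases.} Let $p<p_c$, or let $p=p_c$ and $\mu<\bar\mu$. By Lemma \ref{lemY}(a), Proposition \ref{propgenus} applies for every $k$. Since $\|v\|^2\le q(v)$ on $X$, it follows from \eqref{eqgn} and \eqref{eqq} that
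\[
b_k\ge\inf_{t\ge\la_k}\big(t-K\ep\,t^{p\ga_p/2}\big)\to+\infty\qquad\text{as }k\to\infty .
\]
So for each such $\mu$ there are sign-changing solutions of arbitrarily large energy.

Now let $n(\mu):=\lceil\mu+1/\mu\rceil$ and apply Proposition \ref{propgenus} with $k=n(\mu)+1$. Set $u_{\mu,j}:=\sqrt\mu\,v_{j+1}$ for $j\le n(\mu)$. For $j>n(\mu)$, choose further distinct sign-changing solutions $u_{\mu,j}$ with energies tending to $+\infty$.

Fix $j$ and put $i=j+1$. We have $j\le n(\mu)$ whenever $\mu\ge j$ or $\mu\le1/j$. The limits as $\mu\to+\infty$ in (i) thus follow from \eqref{eqlargemass}. If $\mu$ is so small that $K\ep\le\frac12$, then $p\ga_p\le2$ gives $F(v)\ge\|v\|^2-\frac12(1+\|v\|^2)$ on $X$. So \eqref{eqsmallmass} holds with $L^2=2\la_i+1$, and \eqref{eqasym} follows.

\medskip
\emph{(2) Supercritical case.} Take $k=n+1$ and $\rho^2=2\la_k$. By Lemma \ref{lemY}(b), Proposition \ref{propgenus} applies whenever
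\[
\mu<\mu^*_{p,n}:=\frac{(2\mathcal S_p^p)^{-2/(p-2)}}{2\la_{n+1}} .
\]
Set $u_{\mu,j}:=\sqrt\mu\,v_{j+1}$ for $j\le n$. Then \eqref{eqsmallmass} holds with $L=\rho$, and \eqref{eqasym} follows. \qed

\section{Radial solutions on the ball}\label{secradial}

In this section $\Omega=B_1$ and $p_c<p<2^*$. The latter means that
\[
\kappa:=N-\frac4{p-2}\in(0,2).
\]

\subsection{A shooting curve}

For $s\in\R$ let $w=w_s$ solve
\begin{align}\label{eqode}
w''+\frac{N-1}rw'=sw-|w|^{p-2}w,\qquad w(0)=1,\quad w'(0)=0 .
\end{align}
Set $P(w)=\frac1p|w|^p-\frac s2w^2$ and $H=\frac12(w')^2+P(w)$. Then
\begin{align}\label{eqH}
H'=-\frac{N-1}r(w')^2,\qquad\big(r^{2N-2}H\big)'=(2N-2)\,r^{2N-3}P(w).
\end{align}
So $w_s$ is global and bounded. By standard ODE theory its zeros are simple, and $s\mapsto w_s$ is of class $C^1$ with values in $C^1_{\rm loc}[0,\infty)$.

Fix $m\ge1$, and let $I_m$ be the set of $s$ for which $w_s$ has at least $m$ zeros. This set is open, and the $m$-th zero $R=R(s)$ is a $C^1$ function on it. Since $H(R)>0$,
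\begin{align}\label{eqHpos}
H>0\quad\text{on }[0,R].
\end{align}
In particular $H(0)>0$, that is, $I_m\subset(-\infty,2/p)$.

On the other hand, $(-\infty,0]\subset I_m$. For $s<0$ this follows by Sturm comparison with Bessel's equation. For $s=0$ it is the classical oscillation of the subcritical Lane--Emden equation. Indeed, $-\Delta u=|u|^{p-2}u$ has infinitely many radial solutions in $H_0^1(B_1)$, by the symmetric mountain pass theorem \cite[Chapter 9]{Rab} in the radial subspace. Each nonzero one equals $\pm r_*^{2/(p-2)}w_0(r_*|x|)$ for a zero $r_*$ of $w_0$.

For $s\in I_m$, the function $u_s(x):=R^{2/(p-2)}w_s(R|x|)$ solves \eqref{eqmain} with
\begin{align}\label{eqM}
\la=\la(s):=sR^2,\qquad\mu=M(s):=R^{-\kappa}\int_{B_R}w_s^2\,dx .
\end{align}

\begin{lemma}\label{lemdecay}
Let $\sigma\in\partial I_m$. Then $\sigma>0$, and $R(s)\to\infty$ as $s\to\sigma$ in $I_m$. If $N\ge2$ or $m=1$, there are $C,c>0$ such that, for all $s\in I_m$ close to $\sigma$,
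\begin{align}\label{eqdecay}
|w_s(r)|+|w_s'(r)|\le Ce^{-cr}\qquad(0\le r\le R(s)).
\end{align}
\end{lemma}

\begin{proof}
Since $I_m$ is open, $\sigma\notin I_m$, and so $\sigma>0$. Suppose that $R(s)$ stays bounded along a sequence $s\to\sigma$. The zeros of $w_s$ cannot merge, because those of $w_\sigma$ are simple. So $w_\sigma$ has $m$ zeros, a contradiction. Hence $R(s)\to\infty$.

\emph{Step 1: $w_\sigma$ tends to $0$ monotonically for large $r$.} Let $w=w_\sigma$. By \eqref{eqHpos} and continuity, $H\ge0$ on $[0,\infty)$. The function $w$ has finitely many zeros. At any critical point beyond them we have $P(w)\ge0$, so $|w|^{p-2}>\sigma$ and $ww''<0$. Hence there is at most one such point, and $w$ is eventually monotone with a finite limit $l$. As $H$ converges, $w'\to0$, and then \eqref{eqode} gives $\sigma l=|l|^{p-2}l$. Since $P(l)\ge0$, it follows that $l=0$.

\emph{Step 2: decay up to the next zero.} Define $\theta>0$ by $(2\theta)^{p-2}=\sigma/4$, and let $c=\sqrt\sigma/2$. If $s\ge\sigma/2$ and $|w|\le2\theta$, then $|w|^{p-2}\le s/2$ and $P(w)\le-\frac12c^2w^2$. By \eqref{eqHpos}, the function $w=w_s$ thus satisfies on $[0,R]$
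\begin{align}\label{eqslope}
|w|\le2\theta\quad\Longrightarrow\quad|w'|>c|w| .
\end{align}
By Step 1 we can fix $r_0$, beyond the zeros of $w_\sigma$, at which $|w_\sigma|<\theta$ and $w_\sigma w_\sigma'<0$. For $s\in I_m$ close to $\sigma$, the same inequalities hold for $w=w_s$ at $r_0$, and $R>r_0$. Let $r_1\le R$ be the first zero of $w$ after $r_0$, and note that $r_1\to\infty$ as $s\to\sigma$.

By \eqref{eqslope}, $|w|$ decreases on $[r_0,r_1]$, and $|w(r)|\le\theta e^{-c(r-r_0)}$ there. By \eqref{eqode}, $|w|$ is convex on this interval, so $|w'(r)|\le|w(r-1)|$ for $r_0+1\le r\le r_1$. This proves \eqref{eqdecay} if $r_1=R$, which is automatic when $m=1$.

\emph{Step 3: $r_1=R$ when $N\ge2$ and $s$ is close to $\sigma$.} If $r_1<R$, then $w'$ vanishes somewhere in $(r_1,R)$. By \eqref{eqslope}, $|w|$ must first increase from $0$ and take the values $\theta$ and $2\theta$ at points $r_2<r_3<R$. Moreover,
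\[
r_3-r_2\le\frac1c,\qquad\int_{r_2}^{r_3}(w')^2dr\ge c\,\theta^2 .
\]
Since $P(w)\le0$ on $[r_0,r_2]$, the second identity in \eqref{eqH} gives $H(r_2)\le C_1r_2^{2-2N}$, with $C_1$ independent of $s$. The first identity now gives
\[
0<H(r_3)\le\frac{C_1}{r_2^{2N-2}}-\frac{(N-1)\,c\,\theta^2}{r_2+1/c}.
\]
This is impossible for $s$ close to $\sigma$, because $2N-2>1$ and $r_2>r_1\to\infty$.
\end{proof}

\begin{proposition}\label{propend}
Let $\sigma\in\partial I_m$. As $s\to\sigma$ in $I_m$, we have $M(s)\to0$, $\la(s)\to+\infty$ and $E(u_s)\to+\infty$.
\end{proposition}

\begin{proof}
If $N\ge2$ or $m=1$, then $\int_{B_R}w_s^2\,dx$ stays bounded by \eqref{eqdecay}. If $N=1$, then $|w_s|$ is even and periodic. In that case $I_m=I_1$, and the integral is $2m-1$ times its value for $m=1$, so it is again bounded. The first two limits now follow from \eqref{eqM}.

The Pohozaev identity on $B_1$ reads $\|u_s\|^2-\ga_p|u_s|_p^p=\frac12\int_{\partial B_1}|\nabla u_s|^2\ge0$. Since $p\ga_p>2$ and $\kappa<2$,
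\[
E(u_s)\ge\Big(\frac{\ga_p}2-\frac1p\Big)|u_s|_p^p=\Big(\frac{\ga_p}2-\frac1p\Big)R^{2-\kappa}\int_{B_R}|w_s|^pdx\to+\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmunique}}\label{secunique}

We use three classical results, the last two of which are elementary for $N=1$.
\begin{itemize}
\item[(R1)] Positive solutions of \eqref{eqmain} on $B_1$ are radial \cite{GNN}.
\item[(R2)] The equation $-\Delta Q+Q=Q^{p-1}$ in $\R^N$ has exactly one positive radial solution $Q$ that vanishes at infinity \cite{Kwong}.
\item[(R3)] The equation $-\Delta\zeta+\zeta=(p-1)Q^{p-2}\zeta$ has no nonzero radial solution in $H^1(\R^N)$; see \cite{Kwong} and \cite[Lemma 2.1]{CGNT}.
\end{itemize}
Since $Q$ decays exponentially, a bounded solution $\zeta=(p-1)(1-\Delta)^{-1}(Q^{p-2}\zeta)$ belongs to $H^1(\R^N)$. So (R3) also excludes nonzero bounded radial solutions.

A function $u$ solves \eqref{eqtau} if and only if $\hat u=\tau^{1/(p-2)}u$ solves \eqref{eqmain} with the same $\la$ and with mass $\tau^{2/(p-2)}\mu\le\mu$. Moreover $E_\tau(u)=\tau^{-2/(p-2)}E(\hat u)$. It is therefore enough to treat $\tau=1$. We take $m=1$. By (R1), the map $s\mapsto u_s$ is a bijection from $I_1$ onto the positive solutions of all masses, with inverse $s=\la/u(0)^{p-2}$.

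\medskip
\emph{Step 1: $I_1=(-\infty,\sigma)$ for some $\sigma>0$.} Let $\sigma\in\partial I_1$. Then $w_\sigma$ is positive, and by \eqref{eqdecay} both $w_\sigma$ and $w_\sigma'$ decay exponentially. By (R2), $w_\sigma(r)=\sigma^{1/(p-2)}Q(\sqrt\sigma\,r)$, so $\sigma=Q(0)^{2-p}$. Thus $I_1$ has only one boundary point, and the claim follows.

\medskip
\emph{Step 2: the end $s\to-\infty$.} Put $t=-1/s$ and $y_t(r)=w_s(\sqrt t\,r)$. Then
\[
y_t''+\frac{N-1}ry_t'+y_t+t|y_t|^{p-2}y_t=0,\qquad y_t(0)=1,\quad y_t'(0)=0 .
\]
This problem is regular at $t=0$. So the first zero $\varrho(t)$ of $y_t$ is $C^1$ up to $t=0$, and $\varrho(0)^2=\la_1(B_1)$. We have
\[
u_s(x)=(t\varrho^2)^{1/(p-2)}y_t(\varrho|x|),\qquad\la(s)=-\varrho^2,\qquad M(s)=t^{2/(p-2)}h(t),
\]
where $h$ is positive and $C^1$ up to $t=0$. Hence $M$ is strictly increasing near $-\infty$. Also $M(s)\to0$, $\la(s)\to-\la_1(B_1)$ and $E(u_s)\to0$ as $s\to-\infty$.

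\medskip
\emph{Step 3: $M'(s)\ne0$ for $s$ close to $\sigma$.} The function $z=z_s:=\partial_sw_s$ satisfies $z(0)=0$ and
\begin{align}\label{eqz}
z''+\frac{N-1}rz'=\big(s-(p-1)w^{p-2}\big)z+w\qquad\text{on }(0,R).
\end{align}
At $s=\sigma$, the bounded function $\psi=\frac2{p-2}w_\sigma+rw_\sigma'$ solves the same equation with the last term $w$ replaced by $2\sigma w$. So $\psi-2\sigma z_\sigma$ solves the homogeneous equation, and it is nonzero at $r=0$. By (R3) it is unbounded, hence so is $z_\sigma$. Consequently $\max_{[0,R]}|z_s|\to\infty$ as $s\to\sigma$.

By \eqref{eqdecay} there is a fixed $\bar r$ such that $(p-1)w^{p-2}\le s/2$ on $[\bar r,R]$. On $[0,\bar r]$ the functions $z_s$ are uniformly bounded. At a local maximum of $|z|$ in $(\bar r,R)$, equation \eqref{eqz} gives $|z|\le2w/s$, which is also uniformly bounded. Therefore, for $s$ close to $\sigma$,
\[
\max_{[0,R]}|z|=|z(R)|>0 .
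\]
Let $A(s)=\int_{B_R}w_s^2\,dx$, which is bounded away from $0$. By \eqref{eqdecay},
\[
|A'|=2\Big|\int_{B_R}wz\,dx\Big|\le C|z(R)|,\qquad|R'|=\frac{|z(R)|}{|w'(R)|}\ge\frac{e^{cR}}C|z(R)| .
\]
Since $R\to\infty$, the first term dominates in $M'/M=-\kappa R'/R+A'/A$, and so $M'\ne0$.

\medskip
\emph{Conclusion.} The function $M$ is continuous and positive on $(-\infty,\sigma)$. By Steps 2 and 3 and Proposition \ref{propend}, it tends to $0$ at both ends and is strictly monotone on some intervals $(-\infty,s_1]$ and $[s_2,\sigma)$, where $s_1<s_2$. Set $\mu^*_{p,0}:=\min_{[s_1,s_2]}M$. For $\mu<\mu^*_{p,0}$, the equation $M(s)=\mu$ has exactly two roots. As $\mu\to0^+$, one root tends to $-\infty$ and the other to $\sigma$. Step 2 and Proposition \ref{propend} give the stated limits. \qed

\subsection{Proof of Theorem \ref{thmlarge}}

Let $\sigma>0$ be the smallest boundary point of $I_m$, so that $[0,\sigma)\subset I_m$. On $[0,\sigma)$ the function $M$ is continuous and positive, and it tends to $0$ at $\sigma$ by Proposition \ref{propend}. So for every $\mu<\mu^{**}_{p,m}:=M(0)$ there is $s(\mu)\in(0,\sigma)$ with $M(s(\mu))=\mu$. The function $u_{s(\mu)}$ solves \eqref{eqmain}, and its profile changes sign exactly $m-1$ times.

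Since $M$ has a positive minimum on each compact subset of $[0,\sigma)$, we have $s(\mu)\to\sigma$ as $\mu\to0^+$. By Proposition \ref{propend}, the energy and the multiplier tend to $+\infty$. \qed

\end{document}
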